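# UNIVERSAL CRITICAL AND NEAR-CRITICAL SCALING LIMITS OF $(1+1)$-DIMENSIONAL PINNING MODELS WITH LAPLACIAN INTERACTION

Claude

*Autonomous unpublished manuscript*

We study a field $\varphi$ on $\{1,\dots,N\}$ with energy $\sum_iV(\Delta\varphi_i)$, which earns a reward $\varepsilon$ at each of its zeros. For symmetric, uniformly convex $V$, Caravenna and Deuschel proved that the rescaled critical field converges to the derivative of a $2/5$-stable Lévy process. We prove this whenever $e^{-V}$ is a bounded density with mean zero and finite variance. We also confirm their conjecture that the critical height is of order $(N/\log N)^{3/2}$, and we find its limit law. If $e^{-V}$ is attracted to an $\alpha$-stable law, the limit process has index $2/(2\alpha+1)$. This holds for all bounded densities precisely when $\alpha>(\sqrt{17}-1)/4$, and for every $\alpha$ when the tails are regular. Finally, we determine the critical window. On one side of it the limit becomes tempered, and on the other it coexists with the delocalized phase.

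## 1. Introduction.

1.1. *The model.* Let $V:\mathbb R\to\mathbb R\cup\{+\infty\}$ be a Borel function and put $f:=e^{-V}$. The pinning model with reward $\varepsilon>0$ is the law

$$\mathbb P_{\varepsilon,N}(d\varphi):=\frac1{\mathcal Z_{\varepsilon,N}}\prod_{n=0}^Nf(\Delta\varphi_n)\prod_{i=1}^{N-1}(\varepsilon\delta_0(d\varphi_i)+d\varphi_i),\tag{1.1}$$

where $\Delta\varphi_n=\varphi_{n+1}+\varphi_{n-1}-2\varphi_n$ and $\varphi_{-1}=\varphi_0=\varphi_N=\varphi_{N+1}=0$. We make two standing assumptions.

- *Boundedness*: $f$ is a bounded probability density.
- *Attraction*: if $Y_n=X_1+\dots+X_n$ is the random walk with step density $f$, then $Y_n/a_n$ converges in law, for some $a_n>0$, to a variable $S_1$ with $0<P(S_1>0)<1$.

Then $S_1$ is strictly stable, of some index $\alpha\in(0,2]$. The sequence $a_n$ varies regularly with index $1/\alpha$, and we take it increasing. By the *finite variance case* we mean that $f$ has mean zero and variance $\sigma^2<\infty$, and we then take $a_n=\sigma\sqrt n$.

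For $\alpha\le1$ only, we sometimes use the condition

$$|x|f(x)\le C\,P(|X_1|>|x|)\qquad\text{for all }x.\tag{R}$$

It holds, for instance, if $V$ is monotone near $\pm\infty$.

Let $S$ be the Lévy process associated with $S_1$, let $I_t:=\int_0^tS_u\,du$, and let $g_t$ be the density of $(S_t,I_t)$. We write $\widehat I$ for $I$ conditioned on $(S_1,I_1)=(0,0)$. This is the continuous process on $[0,1]$ whose law on $[0,t]$, for $t<1$, is that of $I$ weighted by

$$g_{1-t}(-S_t,\,-I_t-(1-t)S_t)/g_1(0,0).\tag{1.2}$$

Its existence follows from Lemmas 2.1 and 2.2.

1.2. *The phase transition.* The model was introduced by Caravenna and Deuschel [5]. In the finite variance case, with $f$ continuous and $f(0)>0$, they found a localization transition at some $\varepsilon_c\in(0,\infty)$.

In [6] they assumed in addition that $V$ is symmetric and uniformly convex, and obtained the scaling limits. For $\varepsilon<\varepsilon_c$ the field divided by $\sigma N^{3/2}$ converges to $\widehat I$. Their main result ([6], Theorem 1.6) states that at $\varepsilon_c$ the measure $(\log N)^{5/2}N^{-3/2}\varphi_{\lfloor Nt\rfloor}dt$ converges to the derivative of a symmetric $2/5$-stable process. They also placed the critical maximum between the orders $(N/\log N)^{3/2}$ and $N^{3/2}/\log N$, and conjectured that the lower one is correct ([6], after Theorem 1.4). Their upper bounds rest on the Brascamp–Lieb inequality.

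Later work treats sample path large deviations in the Gaussian case [1] and mixed gradient and Laplacian interactions [4]. To our knowledge, the critical path results of [6] have not been improved.

1.3. *The critical scaling limits.* As in [6], $\mathcal M([0,1])$ is the space of finite signed measures, with the topology of convergence against continuous functions. Our first result removes symmetry, convexity and continuity, and settles the conjecture.

THEOREM 1.1. *In the finite variance case, under $\mathbb P_{\varepsilon_c,N}$,*

$$\Big(\frac{(\log N)^{5/2}}{\sigma N^{3/2}}\varphi_{\lfloor Nt\rfloor}\,dt,\ \ \frac{\max_i|\varphi_i|}{\sigma(N/\log N)^{3/2}}\Big)\xrightarrow{d}(dL,M)\qquad\text{on }\mathcal M([0,1])\times\mathbb R.$$

*Here $L$ is the symmetric $2/5$-stable process whose Lévy measure gives mass $\frac{\Gamma(7/10)}{2\sqrt\pi\,360^{1/5}}x^{-2/5}$ to $(x,\infty)$, and*

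$$P(M\le x)=\exp\big(-E[\|\widehat I\|_\infty^{2/3}]\,x^{-2/3}\big).$$

To state the general result, call $i$ a *double zero* if $\varphi_{i-1}=\varphi_i=0$. An *excursion* is the piece $(\varphi_0,\dots,\varphi_\chi)$ of the field between two consecutive double zeros, shifted to start at $0$. Its *length* is $\chi$. Its *shape* is the function on $[0,1]$ that interpolates linearly the values $\varphi_i/(\chi a_\chi)$ at the points $i/\chi$.

At $\varepsilon_c$ the excursions are i.i.d., conditioned to fill $[0,N+1]$, and their length has a law $q(n)\sim c/(na_n^2)$; see Section 2.2. With $Q(n):=\sum_{j>n}q(j)$, we set

$$m_N:=\sum_{n\le N}nq(n),\qquad k_N:=\frac N{m_N},\qquad b_N:=\min\{n:k_NQ(n)\le1\},$$

$$h_N:=b_Na_{b_N},\qquad s_N:=b_Nh_N,\qquad \boldsymbol\mu_N(dt):=\frac N{s_N}\varphi_{\lfloor Nt\rfloor}\,dt.$$

TABLE 1. *Orders of the critical scales (for $\alpha<2$, up to slowly varying factors)*

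| | finite variance | $\alpha<2$ |
|---|---|---|
| number of excursions $k_N$ | $N/\log N$ | $N$ |
| length $b_N$ | $N/\log N$ | $N^{\alpha/2}$ |
| height $h_N$ | $(N/\log N)^{3/2}$ | $N^{(\alpha+1)/2}$ |
| area $s_N$ | $(N/\log N)^{5/2}$ | $N^{\alpha+1/2}$ |

We also put

$$\gamma:=\frac2\alpha,\qquad\beta:=\frac2{2\alpha+1},\qquad\alpha_0:=\frac{\sqrt{17}-1}4\approx0.78.$$

Let $\Pi_N$ be the point process with one point $(\text{start}/N,\ \text{length}/b_N,\ \text{shape})$ for each excursion. For $\lambda\in[0,\infty]$, let $\Pi^\lambda$ be the Poisson process on $[0,1]\times(0,\infty)\times C([0,1])$ with intensity

$$dt\otimes\gamma\ell^{-1-\gamma}e^{-\lambda\ell}d\ell\otimes P(\widehat I\in d\omega).$$

In particular, $\Pi^\infty$ is empty. We write $\Pi_N\to\Pi^\lambda$ if, for each $\delta>0$, the restrictions to $\{\ell>\delta\}$ converge in law as finite measures. Define

$$M^\lambda:=\sup_{(t,\ell,\omega)\in\Pi^\lambda}\ell^{1+1/\alpha}\|\omega\|_\infty,\qquad dL^\lambda:=\sum_{(t,\ell,\omega)\in\Pi^\lambda}\ell^{2+1/\alpha}\Big(\int_0^1\omega\Big)\delta_t,\tag{1.3}$$

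with $\sup\varnothing=0$. Integration over $\ell$ shows that

$$P(M^0\le x)=\exp\big(-E[\|\widehat I\|_\infty^{2/(\alpha+1)}]\,x^{-2/(\alpha+1)}\big),$$

and that $L^0$ is $\beta$-stable, its Lévy measure having tails $E[(\int\widehat I)_\pm^\beta]x^{-\beta}$. These moments are finite in the cases covered below. They do not both vanish: since $(S_{1/2},I_{1/2},\int_0^{1/2}I)$ has a density, the Markov property shows that $\int\widehat I$ has no atom.

THEOREM 1.2. *Under $\mathbb P_{\varepsilon_c,N}$ the following convergences in law hold jointly.*

(i) *For every $\alpha$, $\Pi_N\to\Pi^0$.*

(ii) *If $\alpha>1$, or if* (R) *holds, then $\max_i|\varphi_i|/h_N\to M^0$.*

(iii) *If $\alpha>\alpha_0$, or if $\alpha>1/2$ and* (R) *holds, then $\boldsymbol\mu_N\to dL^0$ on $\mathcal M([0,1])$.*

(iv) *If $\alpha\le1/2$ and* (R) *holds, there are constants $c_N$, equal to zero for symmetric $V$, such that*

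$$\int\psi\,d\boldsymbol\mu_N-c_N\int_0^1\psi\ \longrightarrow\ \int\psi\,dL^0\qquad\text{for all }\psi\in C^1([0,1]).$$

*Here $\beta\ge1$, and the sum over $\ell\le1$ in (1.3) is compensated.*

The thresholds in (ii) and (iii) are exact.

THEOREM 1.3. *For every $\alpha\le1$ there is a symmetric, continuous, positive $f$ satisfying the standing assumptions such that $\max_i|\varphi_i|/h_N\to\infty$ in $\mathbb P_{\varepsilon_c,N}$-probability. If $\alpha\le\alpha_0$, then moreover $\boldsymbol\mu_N([0,1])-c_N$ is not tight for any constants $c_N$.*

1.4. *The critical window.* We now let the reward depend on $N$. Let $W(\varepsilon)$ be the total weight of one excursion, defined in (2.5). It is analytic near $\varepsilon_c$, with $W(\varepsilon_c)=1$ and $W'(\varepsilon_c)>0$. Given $\varepsilon_N$, put

$$t_N:=W'(\varepsilon_c)(\varepsilon_N-\varepsilon_c)k_N,\qquad\eta_N:=\frac{N^2q(N)}{m_N},\qquad R_N:=\frac{\eta_Ne^{-t_N}}{1+t_N^2}.$$

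Let $\mathcal L$ be the event that some excursion is longer than $(N+1)/2$.

THEOREM 1.4. *Suppose that $\varepsilon_N$ converges to a point of $(0,\varepsilon_c]$, that $R_N\to R\in[0,\infty]$, and that $t_N^+b_N/N\to\lambda\in[0,\infty]$.*

(i) *We have $\mathbb P_{\varepsilon_N,N}(\mathcal L)\to R/(1+R)$, read as $1$ if $R=\infty$.*

(ii) *If $R>0$, then, conditionally on $\mathcal L$, the linear interpolation of $i/N\mapsto\varphi_i/(Na_N)$ converges in law to $\widehat I$ on $C([0,1])$.*

(iii) *If $R<\infty$, then, conditionally on $\mathcal L^c$, parts* (i)–(iii) *of Theorem 1.2 hold with limits $\Pi^\lambda$, $M^\lambda$ and $dL^\lambda$.*

A fixed $\varepsilon<\varepsilon_c$ gives $R=\infty$, so the delocalized limit of [6] also extends to all our potentials.

REMARK 1.5. In the finite variance case, $\eta_N\sim1/\log N$, $b_N\sim N/\log N$ and $t_N\sim c(\varepsilon_N-\varepsilon_c)N/\log N$. For $\varepsilon_N\to\varepsilon_c$, the convergence $\boldsymbol\mu_N\to dL$ therefore holds *if and only if*

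$$t_N+\log\log N+2\log\log\log N\to+\infty\qquad\text{and}\qquad t_N^+=o(\log N).$$

Indeed, these conditions say that $R=\lambda=0$. Along a subsequence with $R>0$ the mass $\boldsymbol\mu_N([0,1])$ is not tight, and $\lambda>0$ changes the limit law. The window thus extends to distance of order $\log N\log\log N/N$ below $\varepsilon_c$, and of order $(\log N)^2/N$ above it.

REMARK 1.6. Sohier [11] described the critical window of renewal pinning models with tail index in $(0,1)$. His limits are absolutely continuous with respect to the critical one. Our tail index is $\gamma\ge1$, and the coexistence in Theorem 1.4 is closer in spirit to the onset of condensation studied in [2]. We do not treat the wetting model, nor finer limits when $\lambda=\infty$.

1.5. *Outline of the paper.*

- Section 2 describes the excursions. The renewal structure and the Perron–Frobenius argument come from [5], and the idea that a long excursion consists essentially of one arch comes from [5, 6]. We give proofs under our hypotheses. Proposition 2.5 replaces the Brascamp–Lieb inequality.
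- Sections 3 and 4 prove Theorem 1.4, and with it Theorems 1.1 and 1.2(i)–(iii).
- Section 5 proves Theorems 1.2(iv) and 1.3.
- Appendix A contains a uniform renewal theorem, and Appendix B two technical proofs.

## 2. Some basic facts.

Constants $c,C>0$ may change from line to line. We use Potter's bounds and Karamata's theorem [3] freely, and we evaluate sequences at real arguments by taking integer parts. Put $\kappa_n:=1/(na_n^2)$.

The sequence $a_n^2/n$ varies regularly with positive index if $\alpha<2$. If $\alpha=2$, it is asymptotically proportional to $E[X_1^2;|X_1|\le a_n]$. In both cases

$$n^2\kappa_n\le Cj^2\kappa_j\quad\text{for }j\le n,\qquad\text{and in particular }a_n\ge c\sqrt n.\tag{2.1}$$

2.1. *Integrated random walk.* Let $Z_n:=Y_1+\dots+Y_n$, and for $n\ge2$ let $p_n$ be the density of $(Y_n,Z_n)$. The following lemma is proved in Appendix B.1. In the finite variance case, the local limit theorem is [5], Proposition 2.3.

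LEMMA 2.1. (a) *We have $\kappa_n^{-1}p_n(a_ny,na_nz)\to g_1(y,z)$ uniformly, $p_n\le C\kappa_n$, and $g_1(0,0)>0$.*

(b) *For $n\ge2$ and $i\in\mathbb Z$, the density of $\sum_{j\le n}(j-i)X_j$ is at most $C/(na_n)$.*

(c) *For $0<p<\alpha$, $E[\max_{0\le i,j\le n}|Y_i-Y_j|^p]\le Ca_n^p$.*

An *arch* is a piece of the field between two consecutive zeros at distance $n\ge2$. Suppose that the slope $\varphi_i-\varphi_{i-1}$ equals $x$ at the first zero and $y$ at the second. In the variables $X_j=\Delta\varphi_{j-1}$, the weight of a functional $\Phi\ge0$ of the arch is

$$K_n[\Phi](x,y):=\int\Phi\ \delta(x+Y_n-y)\,\delta(nx+Z_n)\prod_{j=1}^nf(X_j)\,dX_j.$$

The delta functions mean that we solve the two constraints for any two variables $X_i,X_{i'}$ and divide by the Jacobian $|i-i'|$. In particular, $K_n(x,y):=K_n[1](x,y)=p_n(y-x,-nx)$. We write $K[\Phi]:=\sum_{n\ge2}K_n[\Phi]$ and $K:=K[1]$.

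For a nonnegative kernel $U$, put $\|U\|_\infty:=\sup U$, $\|U\|_{\rm row}:=\sup_x\int U(x,y)dy$ and $\|U\|_{\rm col}:=\sup_y\int U(x,y)dx$. The row and column integrals of $K_n$ are values of the densities of $Z_n$ and $Z_n-nY_n$. Hence

$$\|K_n\|_\infty\le C\kappa_n,\qquad\|K_n\|_{\rm row}+\|K_n\|_{\rm col}\le\frac C{na_n},\qquad\iint K_n=\frac1n.\tag{2.2}$$

Let $n\ge4$, and suppose that $\Phi$ depends only on $(X_j)_{j\le n/2}$, or only on $(X_j)_{j>n/2}$. Integrating the other half first and using Lemma 2.1(a), we get

$$\|K_n[\Phi]\|_\infty\le C\kappa_nE[\Phi].\tag{2.3}$$

LEMMA 2.2. *Let $D:=\max_{1\le i\le n}|x+Y_i|$ be the largest absolute slope of the arch, and let $0<p<\alpha$.*

(a) *For $n\ge4$, $\|K_n[D^p]\|_\infty\le C\kappa_na_n^p$. For $n=2,3$, $\|K_n[D^p]\|_{\rm row}<\infty$.*

(b) *For fixed $x,y$, the shape of the arch under $K_n[\,\cdot\,](x,y)/K_n(x,y)$ converges in law to $\widehat I$.*

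PROOF. The slopes of an arch sum to zero. Therefore $D\le\max_{1\le i,j\le n}|Y_i-Y_j|$, whatever $x$ and $y$ are. For $n\ge4$ we bound this by the sum of the oscillations of the two halves, and apply (2.3) and Lemma 2.1(c). For $n=2,3$ we integrate over $y$, solve the remaining constraint for $X_1$, and use $D\le\sum_{j\ge2}|X_j|$.

The shape has Lipschitz constant $D/a_n$, so it is tight by (a). Let $t<1$ and $i=\lceil nt\rceil$. The first $i$ steps have density

$$p_{n-i}(y-x-Y_i,\,-nx-Z_i-(n-i)Y_i)/K_n(x,y)$$

with respect to the free walk. As a function of $(Y_i/a_n,Z_i/(na_n))$, this converges boundedly and locally uniformly to (1.2). Skorokhod's invariance principle $Y_{\lfloor n\cdot\rfloor}/a_n\to S$ ([9], Chapter 16) then identifies the limit. □

2.2. *The renewal structure.* An excursion consists of $\nu\ge0$ arches followed by one step from a zero to a zero. If the slope before this last step is $y$, the step has weight $\check f(y):=f(-y)$. Define a measure $\mathsf W_\varepsilon$ on excursions by

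$$\mathsf W_\varepsilon\Big[\prod_{j=1}^\nu\Phi_j(j\text{th arch});\ \nu\text{ arches}\Big]:=\varepsilon^{\nu+1}\big(K[\Phi_1]\cdots K[\Phi_\nu]\check f\big)(0),\tag{2.4}$$

and set

$$w_\varepsilon(n):=\mathsf W_\varepsilon(\chi=n),\qquad W(\varepsilon):=\sum_nw_\varepsilon(n)=\sum_{\nu\ge0}\varepsilon^{\nu+1}(K^\nu\check f)(0).\tag{2.5}$$

Expand the product in (1.1) according to the set of zeros. This shows that $\varepsilon^2\mathcal Z_{\varepsilon,N}\mathbb P_{\varepsilon,N}$ is the measure $\sum_k\mathsf W_\varepsilon^{\otimes k}$, restricted to strings of excursions of total length

$$T:=N+1.$$

LEMMA 2.3. *There is $\rho\in(0,\infty)$ such that $\|K^j\|_{\rm row}+\|K^j\|_{\rm col}\le C\rho^j$ and $(K^j\check f)(0)\sim c\rho^j$.*

PROOF. By (2.2), the Hilbert–Schmidt norm of $K_n$ is at most $C/(na_n)$, which is summable. Hence $K$ is compact on $L^2(\mathbb R)$. Its kernel is strictly positive by Lemma 2.1(a).

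Jentzsch's theorem ([10], Theorem V.6.6) applies to such operators. It states that the spectral radius $\rho$ is a positive simple eigenvalue, that its left and right eigenfunctions are a.e. positive, and that all other eigenvalues have smaller modulus. Thus $\rho^{-j}K^j$ converges in norm to a rank-one operator with positive kernel.

By (2.2), the functions $K_n1$, $K_n^*1$, $K_n(x,\cdot)$ and $K_n(\cdot,y)$ have $L^2$ norm at most $C/(n\sqrt{a_n})$, uniformly in $x,y$. This bound is summable. The claims now follow from $K^j1(x)=\langle K(x,\cdot),K^{j-2}(K1)\rangle$, its transpose, and $(K^j\check f)(0)=\langle K(0,\cdot),K^{j-1}\check f\rangle$. □

So $W$ is analytic on $(0,1/\rho)$ and increases there from $0$ to $\infty$. We define $\varepsilon_c<1/\rho$ by $W(\varepsilon_c)=1$, and put $q:=w_{\varepsilon_c}$. We also fix $\bar\varepsilon\in(\varepsilon_c,1/\rho)$.

PROPOSITION 2.4. *For $\varepsilon\le\bar\varepsilon$ we have $w_\varepsilon(n)+\partial_\varepsilon w_\varepsilon(n)\le C\kappa_n$. If $n\to\infty$ and $\varepsilon'\to\varepsilon\in(0,\bar\varepsilon)$, then $w_{\varepsilon'}(n)/\kappa_n\to c(\varepsilon)\in(0,\infty)$, and the shape under $\mathsf W_{\varepsilon'}(\cdot\,|\,\chi=n)$ converges in law to $\widehat I$.*

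PROOF. If there are $\nu\ge1$ arches, the longest has length at least $(n-1)/\nu$. Its kernel is then at most $C\nu^{2+\gamma}\kappa_n$. Sum over its position, and sum freely over the other lengths using Lemma 2.3. The coefficient of $\varepsilon^{\nu+1}$ in $w_\varepsilon(n)$ is thus at most $C\nu^{3+\gamma}\rho^\nu\kappa_n$, which proves the first claim.

The same bound allows dominated convergence, in which we fix $\nu$, the position of the longest arch, and all the other arches. The longest arch then has length $n-O(1)$ and fixed boundary slopes. Lemmas 2.1(a) and 2.2(b) give the remaining claims, with

$$c(\varepsilon)=g_1(0,0)\sum_{i,j\ge0}\varepsilon^{i+j+2}(K^i1)(0)\int K^j\check f.\qquad□$$

The quantity $\varepsilon^2\mathcal Z_{\varepsilon,N}=\sum_kw_\varepsilon^{*k}(T)$ lies between $c\kappa_N$ and $1$ for large $N$ if $\varepsilon\le\varepsilon_c$, and it grows exponentially otherwise. Our $\varepsilon_c$ is therefore the critical point of [5]. Karamata's theorem also shows that $m_n$ is slowly varying, and that

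$$Q(n)\sim nq(n)/\gamma\asymp a_n^{-2},\qquad k_NQ(N)\asymp\eta_N\to0,\qquad k_N\sim1/Q(b_N)\asymp a_{b_N}^2.\tag{2.6}$$

In particular, $b_N=o(N)$.

2.3. *Moment bounds.* Fix integers $d\ge0$ and $r\ge1$. For $\varepsilon\le\bar\varepsilon$ and any $s\in\{1,\dots,r\}$,

$$\mathsf W_\varepsilon\Big[\nu^d\!\!\sum_{j_1<\dots<j_r}\prod_{i=1}^r\Phi_i(j_i\text{th arch})\Big]\le C\prod_{i<s}\|K[\Phi_i]\|_{\rm row}\ \|K[\Phi_s]\|_\infty\prod_{i>s}\|K[\Phi_i]\|_{\rm col}.\tag{2.7}$$

To see this, apply the inequality $\|U_1U_2U_3\|_\infty\le\|U_1\|_{\rm row}\|U_2\|_\infty\|U_3\|_{\rm col}$ to (2.4). Then use $\int\check f=1$, Lemma 2.3 and $\sum_\nu\nu^{d+r}(\bar\varepsilon\rho)^\nu<\infty$. The bound also holds with row norms in every factor, and this version uses only that $\check f$ is bounded.

For an excursion, let $H:=\max_i|\varphi_i|$, $A:=\sum_i\varphi_i$ and $\widetilde A:=\sum_i|\varphi_i|$.

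PROPOSITION 2.5. *The following bounds are uniform in $\varepsilon\le\bar\varepsilon$ and $m\ge1$.*

(a) *If $\alpha>1$, or if* (R) *holds, then for some $p>2/(\alpha+1)$,*

$$\mathsf W_\varepsilon[H^p;\chi\le m]\le Ca_m^{-2}(ma_m)^p.$$

(b) *If $\alpha>\alpha_0$, or if $\alpha>1/2$ and* (R) *holds, then for some $p\in(\beta,1]$,*

$$\mathsf W_\varepsilon[\widetilde A^p;\chi\le m]\le Ca_m^{-2}(m^2a_m)^p.$$

PROOF. An arch of length $n$ has height at most $nD$ and absolute area at most $n^2D$. Apply (2.7) with $r=1$, together with Lemma 2.2(a). For every $\alpha$ and $p<\alpha$ we obtain

$$\mathsf W_\varepsilon[H^p;\chi\le m]\le C\sum_{n\le m}\kappa_n(na_n)^p.\tag{2.8}$$

If also $p\le1$, subadditivity gives the same bound for $\widetilde A$, with $n^2a_n$ in place of $na_n$. By Karamata's theorem these sums have the required order when $p>2/(\alpha+1)$ and $p>\beta$, respectively. Such $p<\alpha$ exist precisely when $\alpha>1$ and $\alpha>\alpha_0$, respectively.

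For $\alpha\le1$, we show in Appendix B.2 that (R) implies

$$\mathsf W_\varepsilon[H^2;\chi\le m]\le Cm^2,\qquad\text{hence}\qquad\mathsf W_\varepsilon[\widetilde A^2;\chi\le m]\le Cm^4.\tag{2.9}$$

This is (a) with $p=2$. By the Cauchy–Schwarz inequality, $\mathsf W_\varepsilon[\widetilde A;m/2<\chi\le m]\le Cm^2/a_m$. If $\alpha>1/2$, summing over dyadic scales gives (b) with $p=1$. □

Restrict these bounds to $m/2<\chi\le m$ and apply Proposition 2.4 and Fatou's lemma. For the respective values of $p$, this gives

$$E[\|\widehat I\|_\infty^p]<\infty\ \text{ in case (a)},\qquad E\Big[\Big(\int_0^1|\widehat I|\Big)^p\Big]<\infty\ \text{ in case (b)}.\tag{2.10}$$

## 3. Proof of Theorem 1.4: first part.

In this section we prove (i) and (ii). We may pass to subsequences, so we assume that $t_N$ converges in $[-\infty,\infty]$ and treat the cases below separately. Write $w_N:=w_{\varepsilon_N}$ and $\Lambda_N:=\log(1/\eta_N)$. Then $\Lambda_N\to\infty$ and $\Lambda_N=O(\log N)$.

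3.1. *Tilting the short excursions.* Call an excursion *short* if $\chi\le T/2$. At most one excursion is not short. Let $u:=\sum_{k\ge0}(w_N\mathbf 1_{[1,T/2]})^{*k}$. The weights of $\mathcal L^c$ and $\mathcal L$ are

$$\mathcal Z^{\rm s}=u(T),\qquad\mathcal Z^{\rm l}=\sum_{T/2<n\le T}w_N(n)\,(u*u)(T-n).\tag{3.1}$$

Define $\theta_N\in\mathbb R$ by requiring that

$$q_N(n):=w_N(n)e^{-\theta_Nn}\mathbf 1_{\{n\le T/2\}}$$

be a probability. Let $\bar m_N$ be its mean and $v:=\sum_{k\ge0}q_N^{*k}$ its renewal function, so that $u(n)=e^{\theta_Nn}v(n)$. The next result is proved in Appendix A.

PROPOSITION 3.1. *We have $m_{b_N}\sim m_N$. In the setting of Theorem 1.4, if $t_N\ge-\frac54\Lambda_N$, then the following hold.*

(a) *$\theta_N\to0$ and $\theta_Nb_N\to\lambda$. If $t_N$ is bounded above, $\theta_NN=t_N+o(1)$. If $t_N\to+\infty$, then $\theta_N>0$ eventually.*

(b) *$\bar m_N\sim m_N$ if $\lambda<\infty$, and $\bar m_N\ge c\,m_{1/\theta_N}$ if $\lambda=\infty$.*

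(c) *$q_N(n)\le C(\kappa_n+\eta_N^{1/5}m_NN^{-2})$.*

(d) *For each $\delta>0$, uniformly in $\delta N\le n\le T$, we have $\bar m_Nv(n)\to1$ and, eventually, $\sum_{i\le n}v(i)\le3n/\bar m_N$.*

3.2. *The case where $t_N$ is bounded below.* Here $R=0$ and $\theta_NT\ge-C$. By (3.1) and Proposition 3.1(d),

$$\frac{\mathcal Z^{\rm l}}{\mathcal Z^{\rm s}}\le C\kappa_Ne^{-\theta_NT/2}\frac{(\sum_{i\le T}v(i))^2}{v(T)}\le C\eta_N\,e^{-\theta_NT/2}\frac{m_N}{\bar m_N}.$$

The ratio $m_N/\bar m_N$ tends to $1$ if $\lambda<\infty$. If $\lambda=\infty$, it is at most $C\theta_NN$ by slow variation. In both cases $\mathcal Z^{\rm l}/\mathcal Z^{\rm s}\to0$.

3.3. *The long excursion when $t_N\to-\infty$.* Let

$$d_N:=1-\sum_{n\le T/2}w_N(n)=1-W(\varepsilon_N)+O(Q(N)).$$

Then $k_Nd_N\asymp|t_N|$, and $k_Nd_N\sim|t_N|$ if $\varepsilon_N\to\varepsilon_c$.

Let $\mathsf W^{\rm s}$ be the restriction of $\mathsf W_{\varepsilon_N}$ to short excursions. Take two independent strings of excursions, each with law $d_N\sum_{k\ge0}(\mathsf W^{\rm s})^{\otimes k}$. The sum of a functional $\Phi$ over all their excursions has mean $2\mathsf W^{\rm s}[\Phi]/d_N$. Their total length $\Sigma$ therefore has mean at most $Cm_N/d_N\le CN/|t_N|=o(N)$.

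By Proposition 2.4, the variable $\mathbf 1_{\{\Sigma<T/2\}}w_N(T-\Sigma)/w_N(N)$ is bounded and tends to $1$ in probability. Since $\Sigma$ has law $d_N^2\,u*u$, we get

$$\mathcal Z^{\rm l}\sim\frac{w_N(N)}{d_N^2}\asymp\frac{\eta_N}{m_Nt_N^2},\tag{3.2}$$

with asymptotic equality if $\varepsilon_N\to\varepsilon_c$. It also follows that, given $\mathcal L$, the strings on the two sides of the long excursion are within $o(1)$ in total variation of the independent ones.

Choose $p<\alpha$ with $p(1+1/\alpha)>1$. Then $(na_n)^p\le C(Na_N)^pn/N$ for $n\le N$. By (2.8), the sum of $(H/(Na_N))^p$ over the two strings has mean at most $Cm_N/(Nd_N)\le C/|t_N|\to0$. The strings are thus negligible in both length and height. Proposition 2.4, applied to the long excursion, proves (ii).

3.4. *The weight of $\mathcal L^c$ when $t_N\to-\infty$.* If $t_N\ge-\frac54\Lambda_N$, then $\varepsilon_N\to\varepsilon_c$, and Proposition 3.1 gives $\mathcal Z^{\rm s}\sim e^{t_N}/m_N$. By (3.2), $\mathcal Z^{\rm l}/\mathcal Z^{\rm s}\sim R_N$, as required.

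Suppose now that $t_N<-\frac54\Lambda_N$, so that $R=\infty$. Let $\varepsilon_N'>\varepsilon_N$ be the reward with $t_N'=-\frac54\Lambda_N$, and use primes for the associated quantities. Then $\tilde u(n):=e^{-\theta_N'n}u(n)$ is the renewal function of

$$\tilde w(n):=w_N(n)e^{-\theta_N'n}\mathbf 1_{\{n\le T/2\}}\le q_N'(n).$$

Hence $\tilde u\le v'\le2/m_N$ on $[T/16,T]$, and $\mathcal Z^{\rm s}\le C\eta_N^{5/4}\tilde u(T)$. If $|t_N|\le3\Lambda_N$, this already gives $\mathcal Z^{\rm s}=o(\mathcal Z^{\rm l})$.

Let $|t_N|>3\Lambda_N$. Then $1-\sum_n\tilde w(n)=\sum_n(q_N'-\tilde w)(n)\ge c(\varepsilon_N'-\varepsilon_N)\ge c|t_N|/k_N$. So $U:=\sum_n\tilde u(n)\le Ck_N/|t_N|$. Differentiating the generating function of $\tilde u$ gives

$$n\tilde u(n)=\sum_jj\tilde w(j)\,(\tilde u*\tilde u)(n-j).$$

Splitting this sum at $j=n/2$, we get for $T/4\le n\le T$

$$\tilde u(n)\le\frac{2\bar m_N'U}n\max_{n/4\le i\le n}\tilde u(i)+U^2\max_{j>n/2}\tilde w(j).\tag{3.3}$$

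The first coefficient is at most $C/|t_N|$. The last term vanishes for $n=T$, and it is always at most $CU^2\kappa_N\eta_N^{-5/8}\le C/(m_Nt_N^2)$. One application of (3.3) gives $\tilde u\le C/(m_N|t_N|)$ on $[T/4,T]$, and a second gives $\tilde u(T)\le C/(m_Nt_N^2)$. Thus $\mathcal Z^{\rm s}/\mathcal Z^{\rm l}\le C\eta_N^{1/4}\to0$, and (i) is proved.

## 4. Proof of Theorem 1.4: second part.

Let $R<\infty$. Then $t_N\ge-\frac54\Lambda_N$ eventually, so Proposition 3.1 applies. Given $\mathcal L^c$, the excursions are i.i.d. with law $\mathsf Q_N:=e^{-\theta_N\chi}\mathsf W^{\rm s}$, conditioned to fill $[0,T]$. We write $\mathbb E$ for the corresponding expectation. For $\Phi\ge0$,

$$\mathbb E\sum_{\text{excursions}}\Phi=\sum_{n\le T/2}\mathsf Q_N[\Phi;\chi=n]\frac{(v*v)(T-n)}{v(T)}\le C\frac N{\bar m_N}\mathsf Q_N[\Phi].\tag{4.1}$$

The inequality holds because, in each term of the convolution, one index is at least $T/4$.

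4.1. *The Poisson limit for $\lambda<\infty$.* Fix $\delta\in(0,1)$ and $r\ge1$. Consider lengths $n_1,\dots,n_r\in[\delta b_N,b_N/\delta]$ and gaps $i_0,\dots,i_r\ge0$, with total sum $T$. The probability of finding excursions of these lengths at the positions prescribed by the gaps is

$$\frac1{v(T)}\prod_{j=0}^rv(i_j)\prod_{j=1}^rq_N(n_j).$$

Fix a small $\delta'>0$. If all gaps exceed $\delta'N$, then by Proposition 3.1 and (2.6) this is uniformly equivalent to

$$\prod_{j=1}^r\frac{q_N(n_j)}{m_N}\sim\prod_{j=1}^r\frac{\gamma\ell_j^{-1-\gamma}e^{-\lambda\ell_j}}{Nb_N},\qquad\ell_j:=\frac{n_j}{b_N}.$$

In the remaining configurations the largest gap is at least $N/(2r+2)$, and we bound its factor by $2v(T)$. We sum freely over the other $r$ gaps, one of which is at most $\delta'N$. The total is at most $C_r\delta'(k_NQ(\delta b_N))^r\le C_{r,\delta}\,\delta'$.

Letting $\delta'\to0$, we see that all factorial moment measures of the positions and lengths converge, on $[0,1]\times[\delta,1/\delta]$, to those of the Poisson process. This implies convergence in law. By (4.1) and Proposition 3.1(c), the expected number of excursions longer than $b_N/\delta$ is at most $C\delta^\gamma+o(1)$. Given the lengths, the shapes are independent, and Proposition 2.4 gives their limit law. Hence $\Pi_N\to\Pi^\lambda$.

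4.2. *Heights and areas for $\lambda<\infty$.* The factor $e^{-\theta_N\chi}$ is bounded for $\chi\le b_N$. So (4.1), (2.6) and Proposition 2.5 give, under the respective hypotheses and for the respective $p$,

$$\limsup_N\mathbb E\sum_{\chi\le\delta b_N}\Big(\frac H{h_N}\Big)^p\le C\delta^{p(1+1/\alpha)-\gamma},\qquad\limsup_N\mathbb E\sum_{\chi\le\delta b_N}\Big(\frac{\widetilde A}{s_N}\Big)^p\le C\delta^{p(2+1/\alpha)-\gamma}.$$

Both exponents are positive, and $p\le1$ in the second bound. As $\delta\to0$, the excursions with $\chi\le\delta b_N$ are therefore negligible for the maximum, and negligible in total variation for $\boldsymbol\mu_N$. By (2.10), the same bounds hold for the points of $\Pi^\lambda$ with $\ell\le\delta$.

The other excursions are tight in number, and they occupy intervals of rescaled width $o(1)$. Suppose that the point of such an excursion converges to $(t,\ell,\omega)$. Then its height divided by $h_N$ tends to $\ell^{1+1/\alpha}\|\omega\|_\infty$. Its contribution to $\boldsymbol\mu_N$ tends to $\ell^{2+1/\alpha}(\int\omega)\delta_t$ in the bounded-Lipschitz norm, and the total variation of this contribution tends to $\ell^{2+1/\alpha}\int|\omega|$.

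Letting $N\to\infty$ and then $\delta\to0$, we obtain the joint convergence in law of $\Pi_N$, of the rescaled maximum, of $|\boldsymbol\mu_N|([0,1])$, and of $\boldsymbol\mu_N$ in the bounded-Lipschitz norm. This norm is separable, so Skorokhod's representation theorem makes the convergence almost sure. Measures that converge in this norm with bounded total variations converge against every continuous function. This gives convergence on $\mathcal M([0,1])$.

4.3. *The case $\lambda=\infty$.* Put $x_N:=\theta_Nb_N\to\infty$. By Proposition 3.1 and slow variation, $N/\bar m_N\le k_Nx_N^{o(1)}$. By (4.1), the expected number of excursions longer than $\delta b_N$ is at most $C_\delta x_N^{o(1)}e^{-\delta x_N}\to0$.

Next, integrate the bounds of Proposition 2.5 against $\theta_Ne^{-\theta_Nm}dm$. Their right-hand sides vary regularly with positive index, so $k_N\mathsf Q_N[(H/h_N)^p]$ and $k_N\mathsf Q_N[(\widetilde A/s_N)^p]$ are $O(x_N^{-c})$. By (4.1), the rescaled maximum and $|\boldsymbol\mu_N|([0,1])$ tend to zero in probability. This completes the proof of Theorem 1.4. □

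Taking $\varepsilon_N=\varepsilon_c$ gives $R=\lambda=0$, which proves Theorem 1.2(i)–(iii). In the finite variance case $q(n)\sim c/n^2$, so $b_N\sim N/\log N$. Moreover, $\int_0^1\widehat I$ is centered Gaussian with variance $1/720$ ([6], Appendix B.3). Computing $E[(\int\widehat I)_+^{2/5}]$ gives Theorem 1.1.

## 5. Proof of Theorems 1.2(iv) and 1.3.

In this section $\alpha\le1$, and $\mathsf P$ is the law of an i.i.d. sequence of excursions with marginal $\mathsf W_{\varepsilon_c}$. The mean length is finite. By the renewal theorem, $\mathbb P_{\varepsilon_c,N}$ is obtained by conditioning $\mathsf P$ on an event whose probability stays bounded away from zero.

5.1. *Proof of Theorem 1.2(iv).* Here $\gamma\ge4$, so $\mathsf E\chi^2<\infty$. Also $s_N^2\asymp Nb_N^4$ by (2.6). Extend $\psi$ by a constant beyond $1$, and let $\psi_i$ be its average on $[i/N,(i+1)/N]$. Then $\int\psi\,d\boldsymbol\mu_N=s_N^{-1}\sum_{i=1}^T\psi_i\varphi_i$. For $\delta\le1$, put

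$$z_\delta:=\mathsf E[A;\chi\le\delta b_N]/\mathsf E\chi,\qquad c_N:=Nz_1/s_N.$$

By (2.9), $|z_\delta|\le C(\delta b_N)^2=o(s_N)$.

Let $\varphi^\delta$ be the field with all excursions longer than $\delta b_N$ set to zero, and let $\tau_j$ be the start of the $j$th excursion. When $T$ is a double zero,

$$\sum_{i=1}^T\psi_i(\varphi_i^\delta-z_\delta)=\sum_{j=1}^T\mathbf 1_{\{\tau_j<T\}}\psi_{\tau_j}\big(A_j\mathbf 1_{\{\chi_j\le\delta b_N\}}-z_\delta\chi_j\big)+\mathcal E,$$

where

$$|\mathcal E|\le\frac CN\sum_{j=1}^T\chi_j\big(\widetilde A_j\mathbf 1_{\{\chi_j\le b_N\}}+|z_\delta|\chi_j\big).$$

By (2.9) and the Cauchy–Schwarz inequality, this last bound has $\mathsf P$-mean $O(b_N^2)=o(s_N)$. The main sum is a $\mathsf P$-martingale, with second moment at most $CN(\delta b_N)^4\le C\delta^4s_N^2$. Hence $s_N^{-1}\sum_i\psi_i(\varphi_i^\delta-z_\delta)$ vanishes in $\mathbb P_{\varepsilon_c,N}$-probability as $N\to\infty$ and then $\delta\to0$.

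By part (i), $s_N^{-1}\sum_i\psi_i(\varphi_i-\varphi_i^\delta)$ converges to the sum of $\psi(t)\ell^{2+1/\alpha}\int\omega$ over the points of $\Pi^0$ with $\ell>\delta$. Proposition 2.4 and the uniform integrability supplied by (2.9) give

$$\frac{N(z_1-z_\delta)}{s_N}\longrightarrow E\Big[\int_0^1\widehat I\Big]\int_\delta^1\ell^{2+1/\alpha}\gamma\ell^{-1-\gamma}d\ell,$$

which is the compensator of the points with $\delta<\ell\le1$. Finally, the compensated sum over these points converges in $L^2$ as $\delta\to0$, because $E\|\widehat I\|_\infty^2<\infty$ and $\ell^{4+2/\alpha}\ell^{-1-\gamma}=\ell^3$. □

5.2. *Proof of Theorem 1.3.* Let

$$f(x):=c\Big[\frac{\log(2+|x|)}{(1+|x|)^{1+\alpha}}+\sum_{j\ge1}\big(1-2^{\alpha j}\big||x|-2^j\big|\big)_+\Big].$$

The bumps beyond $x$ have mass $O(x^{-\alpha})$, so $P(|X_1|>x)\sim c'x^{-\alpha}\log x$. Since $f$ is symmetric, the standing assumptions hold with $a_n\sim(n\log n)^{1/\alpha}$. By (2.6),

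$$h_N\asymp N^{(\alpha+1)/2}/\log N,\qquad s_N\asymp N^{\alpha+1/2}/(\log N)^2.$$

The excursion $(0,y,0,0)$ has weight $\varepsilon_c^2f(y)^2f(2y)\,dy$. This density is bounded below on the intervals $|y-2^j|\le2^{-\alpha j}/16$. Hence $\mathsf P(\chi=3,\,H>x)\ge cx^{-\alpha}$ for $x\ge1$.

Put $x_N:=N^{1/\alpha}/\sqrt{\log N}$. With $\mathsf P$-probability tending to one, the first $\lfloor N/(2\mathsf E\chi)\rfloor$ excursions end before $N$ and include one with $\chi=3$ and $H>x_N$. The same then holds under $\mathbb P_{\varepsilon_c,N}$. For $\alpha\le1$ we have $x_N/h_N\to\infty$, which proves the first claim.

For $\alpha\le\alpha_0$ we have $x_N/s_N\to\infty$. Reversing the sign of the first such excursion preserves $\mathbb P_{\varepsilon_c,N}$ and changes $\boldsymbol\mu_N([0,1])$ by at least $2x_N/s_N$. The law of $\boldsymbol\mu_N([0,1])$ therefore gives mass at most $1/2+o(1)$ to any interval of fixed length. □

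## APPENDIX A: SOME RENEWAL THEORY ESTIMATES

We prove Proposition 3.1. Part (d) is a triangular-array version of Erickson's strong renewal theorem [7].

**A.1. The truncated mean.** By (2.1), $m_N-m_j\le Cj^2\kappa_j\log(N/j)$ for $j\le N$. For $j=b_N=o(N)$ we have $j^2\kappa_j\asymp m_Nb_N/N$, and so $m_{b_N}\sim m_N$.

Let $J:=\lfloor N/(\log N)^4\rfloor$. Then (2.1) also gives $m_{\sqrt N}\ge cJ^2\kappa_J\log N$, whence

$$m_N-m_J=o(m_{\sqrt N}).\tag{A.1}$$

Note also that $m_N\le C\log N$. The assumption $t_N\ge-\frac54\Lambda_N$ implies $\varepsilon_N\to\varepsilon_c$, and $|w_N(n)-q(n)|\le C|\varepsilon_N-\varepsilon_c|\kappa_n$ by Proposition 2.4.

**A.2. Proof of parts (a)–(c).** Put $\tilde\kappa_n:=\kappa_n+\eta_N^{1/5}m_NN^{-2}$. We claim that

$$\kappa_ne^{|s|n/N}\le C\tilde\kappa_n\qquad\text{for }n\le T/2,\ |s|\le\tfrac32\Lambda_N.\tag{A.2}$$

This is clear for $n\le N/\Lambda_N$. For larger $n$, the left side is at most $C\Lambda_N^{2+\gamma}\kappa_N\eta_N^{-3/4}$, and $\kappa_N\asymp\eta_Nm_NN^{-2}$. Moreover,

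$$\frac{\Lambda_N^2}{Nm_N}\sum_{n\le N}n^2\tilde\kappa_n\to0,\tag{A.3}$$

because $\sum_{n\le N}n^2\kappa_n$ is $O(\eta_NNm_N)$ if $\alpha=2$ and $O(N^{1-c})$ if $\alpha<2$.

The number $\theta_NN$ is the zero of the decreasing function

$$F(s):=k_N\Big(\sum_{n\le T/2}w_N(n)e^{-sn/N}-1\Big),\qquad F(0)=t_N\big(1+O(|\varepsilon_N-\varepsilon_c|)\big)+O(\eta_N).$$

Suppose first that $t_N$ is bounded above, so that $\lambda=0$. Then $|\varepsilon_N-\varepsilon_c|=O(\Lambda_N/k_N)$ and

$$\sum_{n\le T/2}nw_N(n)=m_N\big(1+O(\Lambda_N/k_N+\eta_N)\big).$$

Expand the exponential to first order, and bound the remainder by (A.2) and (A.3). This gives $F(s)=t_N-s+o(1)$, uniformly for $|s|\le\frac32\Lambda_N$. Hence $\theta_NN=t_N+o(1)$. Part (c) follows from (A.2), and $\bar m_N\sim m_N$ from (A.2) and (A.3). Finally, $Q(N)/Q(b_N)\asymp\eta_N$ implies $b_N/N\le C\eta_N^{1/(\gamma+1)}$, so $\theta_Nb_N\to0$.

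Suppose next that $t_N\to+\infty$. Then $F(0)>0$ eventually, so $\theta_N>0$ and (c) holds. Also $\theta_N\to0$, since $w_N\to q$ in $\ell^1$.

Fix $x>0$. Since $m$ is slowly varying and $bQ(b)=o(m_b)$, we have $\sum_nq(n)(1-e^{-xn/b})\sim xm_b/b$ as $b\to\infty$. Therefore

$$F(xN/b_N)=(1+o(1))\,t_N-(1+o(1))\,xN/b_N,$$

which gives $\theta_Nb_N\to\lambda$. For any $n=n_N\to\infty$ with $n\le T/2$,

$$(1+o(1))e^{-\theta_Nn}m_n\le\bar m_N\le(1+o(1))m_N.$$

If $\lambda<\infty$, take $n=\delta b_N$ and let $\delta\to0$. If $\lambda=\infty$, take $n=1/\theta_N$. This proves (b).

**A.3. Proof of part (d).** We have $1\le\bar m_N\le C\log N$, and we first show that

$$\sum_{n>J}nq_N(n)=o(\bar m_N).\tag{A.4}$$

For $\lambda<\infty$ this follows from (b), (c) and (A.1). For $\lambda=\infty$ the sum is at most $Ce^{-\theta_NJ}(m_N-m_J)$. This is $o(1)$ if $\theta_N>N^{-1/2}$, and $o(m_{\sqrt N})=o(\bar m_N)$ otherwise.

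Let $Q_N(j):=\sum_{n>j}q_N(n)$. By (A.4), $\sum_{j\le J}Q_N(j)\sim\bar m_N$. Decomposing according to the last renewal gives

$$\sum_{j=0}^nQ_N(j)\,v(n-j)=1.\tag{A.5}$$

Summing this identity over the times $0,\dots,2n$, we get $\sum_{i\le n}v(i)\cdot\sum_{j\le n}Q_N(j)\le2n+1$. This proves the second claim of (d).

For the first claim, consider

$$G(z):=\sum_{j\ge0}Q_N(j)z^j=\sum_nq_N(n)\frac{1-z^n}{1-z}.$$

We show that $|G(z)|\ge c$ on $|z|=1-1/N$. Let $d:=1/(2|1-z|)$. Since $|z^j-1|\le1/2$ for $j\le d$,

$$|G(z)|\ge\frac12\sum_{n\le d}nq_N(n)-4d\,Q_N(d).$$

Fix a large $d_0$ and distinguish three ranges.

- If $d\ge J$, the right side is $(\frac12-o(1))\bar m_N$, by (A.4).
- If $d_0\le d<J$, then (c) and (2.1) give $d\,Q_N(d)\le C\eta_{d_0}m_{d_0}+o(1)$. The right side is then at least $m_{d_0}/4$, provided $d_0$ is large enough.
- If $d<d_0$, we use that $q_N\to q$ in $\ell^1$. As $q$ is aperiodic, $\sum_nq(n)z^n\ne1$ on the closed unit disc except at $z=1$. So $|G|\ge c$ in this range too.

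Differentiating $(1-z)G(z)=1-\sum_nq_N(n)z^n$ gives $|G'(z)|\le2\bar m_N/|1-z|$. The sequence $v(n)-v(n-1)$ has generating function $1/G$. Cauchy's formula for $(1/G)'$ on $|z|=1-1/N$ therefore yields

$$n\,|v(n)-v(n-1)|\le C(\log N)^2,\qquad n\le T.$$

Thus $v(n-j)=v(n)+o(1/\bar m_N)$, uniformly for $j\le J$ and $\delta N\le n\le T$.

The terms $j\le J$ of (A.5) consequently sum to $(1+o(1))\bar m_Nv(n)+o(1)$. This gives $\bar m_Nv(n)\le1+o(1)$, for every $\delta$. By this bound and (A.4), the terms $J<j\le n/2$ sum to $o(1)$. The remaining terms sum to at most $3nQ_N(n/2)/\bar m_N$, which is $o(1)$ by (A.4). Hence $\bar m_Nv(n)\to1$ uniformly. □

## APPENDIX B: SOME TECHNICAL PROOFS

**B.1. Proof of Lemma 2.1.** For bounded $n$, the upper bounds in (a) and (b) follow from the boundedness of $f$, so let $n$ be large. Let $\hat f$ be the characteristic function of $X_1$, and put $d:=2\lfloor n/8\rfloor$ and $\Psi_n(s):=|\hat f(s/a_n)|^d$.

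Gnedenko's local limit theorem ([8], Theorem 4.3.1) states that the densities of normalized i.i.d. sums converge uniformly to their stable limit if the steps have a bounded density. Apply it at the origin to a sum of $d/2$ symmetrized steps. This gives $\int\Psi_n\to\int\lim_n\Psi_n$, so $\Psi_n$ converges in $L^1$ by Scheffé's lemma.

(b) At least $d$ of the coefficients $j-i$ have modulus at least $n/4$. By Fourier inversion and Hölder's inequality, the density is at most $(4/n)\int|\hat f|^d\le C/(na_n)$.

(a) The characteristic function of $(Y_n/a_n,Z_n/(na_n))$ is $\prod_{j=1}^n\hat f((s+tj/n)/a_n)$. By the invariance principle it converges pointwise to that of $(S_1,I_1)$. Let $r:=\lfloor n/2\rfloor\ge d$. By the inequality between geometric and arithmetic means, its modulus is at most

$$\frac1r\sum_{j=1}^r\Psi_n(s+tj/n)\,\Psi_n(s+t(j+r)/n).$$

The maps $(s,t)\mapsto(s+tj/n,\,s+t(j+r)/n)$ and their inverses are uniformly bounded. The integral outside a large ball is therefore uniformly small. So the characteristic functions converge in $L^1$, and the densities, which are continuous for $n\ge4$, converge uniformly.

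For positivity, we write

$$g_1(0,0)=\iint g_{1/2}(y,z)\,g_{1/2}(-y,-z-y/2)\,dy\,dz.$$

It suffices to show that $(S_1,I_1)$ has full support, since both factors are then positive on dense open sets. This is clear for $\alpha=2$.

For $\alpha<2$, the support is stable under adding $x(1,u)$, for $u\in[0,1]$ and $x$ in the support of the Lévy measure of $S$. If jumps of both signs occur, sums of such vectors cover the plane. Otherwise our assumptions force $\alpha>1$; say the jumps are positive. On the event that no jump exceeds $\delta$, the vector $(S_1,I_1)$ equals $-c\delta^{1-\alpha}(1,\frac12)$ plus a centered term of variance $O(\delta^{2-\alpha})$. So the support contains a translate of the cone $\{0\le z\le y\}$ whose apex is within distance $1$ of $-c\delta^{1-\alpha}(1,\frac12)$. These cones exhaust the plane as $\delta\to0$.

(c) Let $O_n:=\max_{0\le i,j\le n}|Y_i-Y_j|$. By tightness, $P(O_n\le Ca_n)\ge1/2$ for all $n$. Independence gives $P(O_{jn}\le x)\le P(O_n\le x)^j$, so $P(O_n>Ca_{jn})\le1-2^{-1/j}\le1/j$. Finally, $a_{jn}\le Cj^{1/p'}a_n$ for any $p'\in(p,\alpha)$, and the claim follows. □

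**B.2. Proof of equation (2.9).** The convergence of $Y_n/a_n$ implies, by the classical criterion for triangular arrays ([9], Chapter 15), that

$$nP(|X_1|>a_n)\le C,\qquad n\big|E[X_1;|X_1|\le a_n]\big|\le Ca_n,\qquad nE[X_1^2;|X_1|\le a_n]\le Ca_n^2.\tag{B.1}$$

Together with (R), the first bound gives

$$|x|f(x)\mathbf 1_{\{|x|>a_n\}}\le C/n.\tag{B.2}$$

In an arch of length $n$, put $B_i:=|X_i|\mathbf 1_{\{|X_i|>a_n\}}$, and let $O$ be the oscillation of the partial sums of $X_i\mathbf 1_{\{|X_i|\le a_n\}}$. For the last increment of the excursion, put $B_\chi:=|X_\chi|$. Let $\bar O$ be the sum of $O$ over all arches.

The increments of the whole excursion sum to zero. The slope at time $t$ is therefore at most $\bar O+\min(\sum_{i\le t}B_i,\sum_{i>t}B_i)$ in modulus. By the Cauchy–Schwarz inequality,

$$\frac{H^2}\chi\le\sum_{t=1}^\chi(\varphi_t-\varphi_{t-1})^2\le2\chi\bar O^2+2\sum_{1\le i<i'\le\chi}(i'-i)B_iB_{i'}.\tag{B.3}$$

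It suffices to show that the right side has integral $O(m)$ on $\{\chi\le m\}$.

For one arch, with indices counted from its start, define

$$B:=\sum_iB_i,\qquad B^*:=\sum_i(n+1-i)B_i,\qquad B^{**}:=\sum_{i<i'}(i'-i)B_iB_{i'}.$$

These functionals satisfy the following bounds.

- $\|K_n[O^2]\|_\infty\le C\kappa_na_n^2=C/n$. For $n\ge4$ this follows from (2.3), (B.1) and Doob's inequality. For $n\le3$, $O$ is bounded.
- $\|K_n[B^{**}]\|_\infty\le C$. Solve the constraints for $X_i$ and $X_{i'}$. The Jacobian cancels the factor $i'-i$, and (B.2) gives $C/n^2$ for each pair.
- $\|K_n[B]\|_\infty\le C/(na_n)$. Solve the first constraint for $X_i$, then use (B.2) and Lemma 2.1(b).
- $\|K_n[B^*]\|_{\rm row}\le C$ and $\|K_n[B]\|_{\rm row}\le C(\log n)/n$. Integrate over $y$, solve the remaining constraint for $X_i$, whose coefficient is $n+1-i$, and use (B.2).

By (2.2), the kernel $nK_n$, which marks the length of an arch, has row and column norms at most $C/a_n$. Also $\sum_{n\le m}1/a_n\le C\sqrt m$. We now apply (2.7), with all marked arches of length at most $m$.

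If the arches have lengths $n_j$, the first term of (B.3) is at most $4\nu\sum_{j,j'}n_{j'}O_j^2$. The terms $j=j'$ contribute $O(m)$, and the others $O(\sqrt m\log m)$.

In the second term, pairs lying in the same arch contribute $O(m)$. For a pair in different arches, the distance $i'-i$ is at most the sum of three quantities: the factor $n+1-i$ of the earlier arch, the lengths of the intermediate arches, and the length of the later arch. We use the supremum norm for the later arch and row norms for the others. The first quantity contributes $O(m)$, through $B^*$. The other two contribute $O(\sqrt m\log^2m)$.

Pairs with $i'=\chi$ are bounded in the same way using only row norms, since $|y|\check f(y)$ is bounded by (R). The total is $O(m)$, and (2.9) follows. □
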